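\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\St}{St}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A duality for fewnomial hypersurfaces and the reach of Viro's patchworking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viro's patchworking describes the positive zero set of a polynomial when its coefficients have very different sizes. We give a description that holds without this restriction. For an $n$-variate $(n+k+1)$-nomial, the Newton polytopes of the positive and of the negative terms meet in a polytope of dimension at most $k-1$, and the sign of an explicit function on this polytope determines the isotopy type for almost all coefficients. We use this duality to classify homotopy types. The region where the polynomial is positive is always an iterated suspension of a compact polyhedron in $\R^{k-1}$, and every such polyhedron occurs. Patchworking produces exactly the polyhedra in $\R^{k-2}$. We also construct signed supports with $t$ points that carry $2^{\Omega(t^2)}$ isotopy types, at most two of which come from patchworking, and we prove a conjecture of Deng, Rojas and Telek.

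\medskip
\emph{Keywords: exponential sum, signed support, Viro's patchworking, Legendre transform, isotopy type}
\end{abstract}

\maketitle

\section{Introduction}

By Khovanskii's theory of fewnomials \cite{Kho}, the number of terms of a real polynomial limits the topology of its zero set in the positive orthant. Most results in this direction are numerical: they bound Betti numbers or count isotopy types. Much less is known about which shapes occur. The main source of examples is Viro's patchworking \cite[Ch.~11]{GKZ}, which gives a polyhedral model of the zero set, but only when the coefficients are close to a tropical limit.

Fix a support $\cA\subseteq\R^n$ of $n+k+1$ points that affinely span $\R^n$, and fix the signs $\eps$ of the coefficients. The number $k$ is the \emph{codimension} of $\cA$. The discriminants of the faces of $\Conv(\cA)$ cut the coefficient space into chambers on which the isotopy type is constant \cite{GKZ,BHT}. This has given bounds polynomial in $n$ on the number of isotopy types for $k=2$ \cite{DRRS,RR} and $k=3$ \cite{GNR}. Already for $k=2$ there are \emph{inner} chambers, whose isotopy types patchworking misses \cite{FNR,BHT}. Deng, Rojas and Telek \cite{DRT} found conditions on $(\cA,\eps)$, mostly for $k=2$, that exclude such chambers. They also left open a conjecture on when bounded chambers exist.

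The aim of this paper is to describe the hypersurfaces in all chambers, inner ones included, and in every codimension. Let $Q_+$ and $Q_-$ be the convex hulls of the exponent vectors with positive and with negative coefficients. Their intersection $P$ has dimension at most $k-1$, however large $n$ is. The coefficient vector $c$ defines a concave function on each of $Q_+$ and $Q_-$, and we call their difference $h_c\colon P\to\R$. We show that the region where the polynomial is positive is homotopy equivalent to $Q_+\setminus\{h_c\le 0\}$ (Theorem~\ref{thm:homotopy}). We then show that the isotopy type depends only on the sign of $h_c$, up to deformations that keep $\{h_c=0\}$ smooth and transverse to the faces of $P$ (Theorem~\ref{thm:isotopy}). These deformations need not come from moving the coefficients.

The duality leads to a classification. In codimension $k$, the positive region is homotopy equivalent to an iterated suspension of a compact polyhedron in $\R^{k-1}$, and every such polyhedron occurs (Theorem~\ref{thm:class}). For patchworked hypersurfaces the same is true with $\R^{k-2}$ (Theorem~\ref{thm:trop}). So, up to suspension and homotopy, patchworking falls short by exactly one unit of codimension. For instance, torsion in the homology of a hypersurface first appears for $k=5$, while patchworking needs $k=6$ to produce it (Corollary~\ref{cor:gap}). The classification is one of homotopy types: we do not claim a converse to Theorem~\ref{thm:isotopy}.

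On a fixed signed support the gap can be much wider. We construct signed supports with $t$ points on which patchworking gives at most two isotopy types, although $2^{\Omega(t^2)}$ occur (Theorem~\ref{thm:many}). Finally, we prove the conjecture of \cite{DRT} on bivariate $5$-nomials (Theorem~\ref{thm:conj}).

Several ingredients are classical. That a difference of convex functions has the same critical values as the opposite difference of their Legendre transforms is Toland's duality \cite{Tol}. Lemma~\ref{lem:toland} is an elementary homotopical form of it, and may be known in other settings. With a single negative term, $P$ is at most a point and $h_c$ is the relative entropy certificate of Chandrasekaran and Shah \cite{CS}. The link between $h_c$ and the discriminant is Kapranov's parametrization \cite{Kap}. The passage from $n$ to $k-1$ variables is analogous to Gale duality for square systems \cite{BS} and to Agrachev's duality for systems of few quadrics \cite{Agr}. Conditions on $(\cA,\eps)$ that force one side of the hypersurface to be connected were given in \cite{FT}.

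As in \cite{DRT}, we use logarithmic coordinates and work with exponential sums on $\R^n$. All our examples have integer exponents.

\subsection*{Notation}
We write $\simeq$ for homotopy equivalence, and homology has integer coefficients. The $j$-fold suspension $\Sigma^jY$ is the join $S^{j-1}*Y$, so $\Sigma^0Y=Y$ and $\Sigma^j\emptyset=S^{j-1}$. A \emph{compact domain} in $\R^m$ is a compact, possibly empty, set $\{\rho\ge0\}$, where $\rho$ is a $C^2$ function with regular value $0$. Up to homotopy, these are the compact polyhedra in $\R^m$. We put $0\log 0=0$.

\section{Preliminaries}

\subsection{Signed supports and patchworking}

A \emph{signed support} $(\cA,\eps)$ of codimension $k$ consists of points $\alpha_1,\dots,\alpha_{n+k+1}$ that affinely span $\R^n$ and of signs $\eps_i\in\{\pm1\}$. The signs split $\cA$ into $\cA_+$ and $\cA_-$, and we assume that both are non-empty. For $c$ in the orthant $\R^\cA_\eps$ of vectors with signs $\eps$, put
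\[
f_c=f_+-f_-,\qquad f_\pm(x)=\sum_{\alpha_i\in\cA_\pm}|c_i|e^{\alpha_i\cdot x}.
\]
We write $Z(f_c)$ for the zero set, $U_\pm(c)=\{\pm f_c>0\}$ for its two sides, and $f_{c|F}$ for the sum of the terms with $\alpha_i\in F$. Let
\[
N_\pm=\#\cA_\pm,\qquad Q_\pm=\Conv(\cA_\pm),\qquad P=Q_+\cap Q_-.
\]
If $P\neq\emptyset$, then $\dim P\le\dim Q_++\dim Q_--n\le k-1$.

For $\omega\in\R^\cA$ put $L^\omega_\pm(x)=\max_{\alpha_i\in\cA_\pm}(\omega_i+\alpha_i\cdot x)$. The \emph{signed tropical hypersurface} is $\Trop_\eps(\cA,\omega)=\{L^\omega_+=L^\omega_-\}$, and its sides are $U^\omega_\pm=\{L^\omega_\pm>L^\omega_\mp\}$. By \emph{generic} $\omega$ we mean $\omega$ outside finitely many hyperplanes. An isotopy type is \emph{patchworked} if it is that of $\Trop_\eps(\cA,\omega)$ for a generic $\omega$.

\begin{thm}[{Viro; \cite[Ch.~11, Theorem 5.6]{GKZ}}]\label{thm:viro}
Let $\cA\subseteq\Z^n$, let $\omega$ be generic and put $c(t)=(\eps_ie^{t\omega_i})_i$. For all large $t$, the set $Z(f_{c(t)})$ is ambient isotopic to $\Trop_\eps(\cA,\omega)$.
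\end{thm}

\begin{prop}[{\cite[Proposition 2.10]{BHT}}]\label{prop:chambers}
Let $\nabla\subseteq\R^\cA_\eps$ be the set of those $c$ for which $f_{c|F}$ has a singular zero for some face $F$ of $\Conv(\cA)$, the whole polytope included. The isotopy type of $Z(f_c)$ is constant on each connected component of $\R^\cA_\eps\setminus\nabla$.
\end{prop}

\subsection{The Legendre transform of a positive exponential sum}

For a face $G$ of a polytope $Q$, let $\St(G)$ be the union of the relative interiors of the faces containing $G$. It is open in $Q$. We call a continuous function $h$ on $Q$ \emph{facewise $C^1$} if, for every face $G$ and every vector $v$ parallel to $G$, the derivative $\partial_vh$ exists and is continuous on $\St(G)$.

Let $g=\sum_ic_ie^{\alpha_i\cdot x}$ have positive coefficients and Newton polytope $Q$, of any dimension. Put
\[
\psi_g(a)=\inf_{x\in\R^n}\bigl(\log g(x)-a\cdot x\bigr),\qquad E(p)=\sum_ip_i\log(c_i/p_i).
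\]
We use Birch's theorem in the following form; see \cite[Theorem 2.2]{PSV}. If $F$ is a face of $Q$ and $a\in\relint F$, there is an $x\in\R^n$ such that the probability vector
\begin{equation}\label{eq:birch}
p_i(a)=c_ie^{\alpha_i\cdot x}/g_{|F}(x)\quad(\alpha_i\in F),\qquad p_i(a)=0\quad(\alpha_i\notin F)
\end{equation}
has mean $\sum p_i(a)\alpha_i=a$. The vector $p(a)$ is unique and depends continuously on $a\in Q$.

\begin{lemma}\label{lem:psi}
\begin{itemize}
\item[(i)] Outside $Q$ we have $\psi_g=-\infty$. On $Q$, the function $\psi_g(a)=E(p(a))$ is continuous and concave, and $\log g(x)=\max_{a\in Q}(\psi_g(a)+a\cdot x)$.
\item[(ii)] On the relative interior of each face, $\psi_g$ is analytic with negative definite Hessian. At a relative boundary point of $Q$, its slope towards any point of $\relint Q$ is $+\infty$.
\item[(iii)] The function $\psi_g$ is facewise $C^1$ on $Q$.
\end{itemize}
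\end{lemma}

\begin{proof}
For $a\notin Q$, let $x$ tend to infinity along a direction separating $a$ from $Q$. For $a\in Q$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\psi_g(a)\ge E(p)\quad\text{for every probability vector $p$ with mean $a$.}
\end{equation}
With $x$ as in \eqref{eq:birch} we have $E(p(a))=\log g_{|F}(x)-a\cdot x$. This is the limit of $\log g(x+tw)-a\cdot(x+tw)$ as $t\to\infty$, where $w$ is maximized on $Q$ exactly along $F$. So $\psi_g(a)=E(p(a))=\psi_{g_{|F}}(a)$. As an infimum of affine functions, $\psi_g$ is concave. The maximum in (i) is attained at $a=\nabla\log g(x)$.

The Hessian of $\log g_{|F}$ is a covariance matrix, positive definite in the directions of $F$. By the inverse function theorem, $\psi_g$ is analytic with negative definite Hessian on $\relint F$, and $\partial_v\psi_g(a)=-v\cdot x$ for $v$ parallel to $F$. Now let $a$ be a boundary point and $b\in\relint Q$. Some $p_i(a)$ vanishes, while all $p_i(b)$ are positive. So \eqref{eq:jensen}, applied to $(1-t)p(a)+tp(b)$, gives $\psi_g((1-t)a+tb)\ge\psi_g(a)+\kappa t\log(1/t)-O(t)$ with $\kappa>0$. This proves (ii).

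If $v$ is parallel to $G$, write $v=\sum_{\alpha_i\in G}w_i\alpha_i$ with $\sum w_i=0$. For $a\in\St(G)$ we get $\partial_v\psi_g(a)=-v\cdot x=\sum w_i\log(c_i/p_i(a))$, which is continuous on $\St(G)$.
\end{proof}

\subsection{Some tools from topology}

\begin{lemma}\label{lem:toland}
Let $C$ be a polytope, $\pi\colon C\to\R^n$ affine, $\psi\colon C\to\R$ continuous and concave, and $L_-\colon\R^n\to\R$ convex. Put $L_+(x)=\max_{a\in C}(\psi(a)+\pi(a)\cdot x)$. Then
\[
\{L_+>L_-\}\ \simeq\ \Bigl\{a\in C \Bigm| \psi(a)>\inf_x\bigl(L_-(x)-\pi(a)\cdot x\bigr)\Bigr\}.
\]
\end{lemma}

\begin{proof}
The two sets are the two projections of the open subset $\{\psi(a)+\pi(a)\cdot x>L_-(x)\}$ of $C\times\R^n$. Each projection has convex fibers and local sections. A partition of unity gives a global section, and the straight-line homotopy retracts onto it.
\end{proof}

\begin{lemma}\label{lem:susp}
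Let $Q$ be a polytope, $V\subseteq\aff Q$ an affine subspace, and $K\subseteq Q\cap V$ compact. If $V$ meets $\relint Q$, then $Q\setminus K\simeq\Sigma^{\dim Q-\dim V}\bigl((Q\cap V)\setminus K\bigr)$. Otherwise $Q\setminus K$ is contractible.
\end{lemma}

\begin{proof}
A manifold with boundary is homotopy equivalent to its interior, so we may replace $Q$ by $\relint Q$. This settles the second case. In the first, a radial rescaling identifies the pair $(\relint Q,V\cap\relint Q)$ with $(\R^e\times\R^j,\R^e\times0)$. Let $Y\subseteq\R^e$ be the complement of $K$. The complement of $K$ in $\R^e\times\R^j$ is the union of the open sets $Y\times\R^j$ and $\R^e\times(\R^j\setminus0)$. It is therefore the homotopy pushout of $Y\leftarrow Y\times S^{j-1}\to S^{j-1}$, which is the join.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $e\le m$. A bounded open set $U\subseteq\R^e$ that is definable in the real exponential field is homotopy equivalent to a compact domain in $\R^m$.
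\end{lemma}

\begin{proof}
Replace $U$ by $U\times(0,1)^{m-e}$. The real exponential field is o-minimal \cite{Wil}. By \cite[C.11]{DM}, the complement of $U$ is the zero set of a definable $C^2$ function $\rho\ge0$. This function has finitely many critical values, so $U$ deformation retracts onto $\{\rho\ge\eta\}$ for small $\eta>0$.
\end{proof}

We also use the stability of regular level sets. If a $C^1$ function $G$ on a box or compact domain is negative on the boundary and has $0$ as a regular value, then the same holds for every $C^1$-close function $\tilde G$, and $\{\tilde G>0\}\simeq\{\tilde G\ge0\}\simeq\{G\ge0\}$.

\section{The dual hypersurface}

Write $\psi_\pm=\psi_{f_\pm}$ and define
\[
h_c=\psi_+-\psi_-\colon P\to\R.
\]
If $v$ is parallel to the smallest face of $P$ containing $a$, then $a\pm tv\in Q_+\cap Q_-$ for small $t$. So $v$ is also parallel to the smallest faces of $Q_+$ and $Q_-$ containing $a$. By Lemma~\ref{lem:psi}, $h_c$ is facewise $C^1$, and analytic on the relative interior of each face of $P$.

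Suppose that $\cA_+$ and $\cA_-$ are each affinely independent. Let $\ell_i$ be $\eps_i$ times the barycentric coordinate of $\alpha_i$ in the simplex $Q_+$ or $Q_-$ of which it is a vertex. Then
\begin{equation}\label{eq:h}
h_c=\gamma_c-\sum_i\ell_i\log|\ell_i|,\qquad\gamma_c=\sum_i\ell_i\log|c_i|,
\end{equation}
and $\gamma_c$ runs through all affine functions on $P$ as $c$ varies.

\subsection{Homotopy types}

\begin{thm}\label{thm:homotopy}
For every signed support and every $c\in\R^\cA_\eps$,
\[
U_+(c)\simeq Q_+\setminus\{a\in P\mid h_c(a)\le0\},\qquad U_-(c)\simeq Q_-\setminus\{a\in P\mid h_c(a)\ge0\}.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:toland} to the inclusion of $C=Q_+$, with $\psi=\psi_+$ and $L_-=\log f_-$. By Lemma~\ref{lem:psi}(i) we have $L_+=\log f_+$, and $\psi_-=-\infty$ outside $Q_-$. The second statement is symmetric.
\end{proof}

\begin{ex}
The polynomial $x_1+x_2-1-x_1^4x_2-x_1x_2^4$ lies in an inner chamber \cite{FNR,DRT}. Here $Q_+=\{(y,1-y)\mid0\le y\le1\}$, and $P$ is the part with $\frac15\le y\le\frac45$. We have
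\[
h_c=-y\log y-(1-y)\log(1-y)+\tfrac{5y-1}{15}\log\tfrac{5y-1}{15}+\tfrac{4-5y}{15}\log\tfrac{4-5y}{15}+\tfrac45\log\tfrac45 .
\]
This function vanishes at the ends of $P$, is negative next to them, and is positive at $y=\frac12$. As $h_c''$ has at most two zeros, $\{h_c\le0\}$ consists of two intervals. Hence $U_+(c)$ has three contractible components.
\end{ex}

\subsection{Isotopy types}

We call a facewise $C^1$ function on $P$ \emph{regular} if $0$ is a regular value of its restriction to the relative interior of every face. In particular, it vanishes at no vertex. A \emph{regular deformation} is a family $(g_s)_{0\le s\le1}$ of regular functions such that $g_s(a)$ is continuous on $[0,1]\times P$, and $\partial_vg_s(a)$ is continuous on $[0,1]\times\St(G)$ for every face $G$ and every $v$ parallel to $G$.

Multiplying the positive coefficients by $e^t$ adds $t$ to $h_c$. By Sard's theorem, $h_c$ is regular for almost all $c$. If two regular functions have the same sign everywhere on $P$, then at each zero their differentials along the face are positively proportional. The segment between them is then a regular deformation.

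\begin{thm}\label{thm:isotopy}
Let $(\cA,\eps)$ be a signed support and $c,c'\in\R^\cA_\eps$. If $h_c$ and $h_{c'}$ are joined by a regular deformation, then $Z(f_c)$ and $Z(f_{c'})$ are smooth, and a smooth isotopy of $\R^n$ carries one to the other.
\end{thm}

\begin{proof}
Let $(g_s)$ be the deformation. We first realize it, approximately, as a difference of concave functions on $Q_+$ and $Q_-$.

Cover $[0,1]\times P$ by finitely many compact sets $W$ of two kinds. On a set of the first kind, $g_s(a)\ne0$. A set of the second kind lies in some $[0,1]\times\St(G)$, and $\partial_vg_s(a)\neq0$ on it for a fixed $v$ parallel to $G$. Any family that approximates these finitely many quantities well enough consists of regular functions.

Put $r_s=g_s-(1-s)h_c-sh_{c'}$, so that $r_0=r_1=0$. Take a probability measure $\mu$ on $\aff P$ with a smooth density supported in $\relint P$, and set
\[
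r^\eta_s(a)=\int r_s\bigl((1-\eta)a+\eta b\bigr)\,d\mu(b).
\]
This function of $a$ is smooth near $P$ in $\aff P$. As $\eta\to0$ it converges uniformly to $r_s$, and so does the chosen derivative on each $W$. Now replace $r^\eta_s$ by a Bernstein polynomial in $s$ of high degree, and extend its coefficients smoothly to $\R^n$. The result has the form $s(1-s)\rho(s,a)$ with $\rho$ smooth, and all the functions
\[
\tilde g_s=(1-s)h_c+sh_{c'}+s(1-s)\rho(s,\cdot)
\]
are regular. Choose $M>0$ such that $\rho(s,a)-M|a|^2$ is concave on $Q_+$ for all $s$. With $\psi'_\pm$ the transforms belonging to $c'$, define
\begin{align*}
\Psi^s_+&=(1-s)\psi_++s\psi'_++s(1-s)\bigl(\rho(s,a)-M|a|^2\bigr)&&\text{on }Q_+,\\
\Psi^s_-&=(1-s)\psi_-+s\psi'_--s(1-s)M|a|^2&&\text{on }Q_-.
\end{align*}
Then $\Psi^s_+-\Psi^s_-=\tilde g_s$ on $P$.

Next we transform back. Put
\[
L_\pm(s,x)=\max_{a\in Q_\pm}\bigl(\Psi^s_\pm(a)+a\cdot x\bigr),\qquad \Phi=L_+-L_-.
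\]
By Lemma~\ref{lem:psi}(ii), each maximum is attained at a unique point $a_\pm(s,x)\in\relint Q_\pm$, where the Hessian is negative definite. So $a_\pm$ and $\Phi$ are smooth, $\nabla_x\Phi=a_+-a_-$, and $\partial_s\Phi=(\partial_s\Psi^s_+)(a_+)-(\partial_s\Psi^s_-)(a_-)$ is bounded. By Lemma~\ref{lem:psi}(i), the zero sets of $\Phi(0,\cdot)$ and $\Phi(1,\cdot)$ are $Z(f_c)$ and $Z(f_{c'})$.

We claim that $\Phi$ satisfies a condition of Cerami--Malgrange type: for some $\delta>0$,
\begin{equation}\label{eq:cerami}
(1+|x|)\,|\nabla_x\Phi|\ge\delta\quad\text{whenever }|\Phi|\le\delta .
\end{equation}
Otherwise there is a sequence of points $(s,x)$ along which $\Phi\to0$ and $(1+|x|)|a_+-a_-|\to0$. Along a subsequence, $s\to s_0$, and $a_+$ and $a_-$ converge to a common point $a\in P$. Since
\[
\Phi=\Psi^s_+(a_+)-\Psi^s_-(a_-)+(a_+-a_-)\cdot x
\]
and the last term tends to $0$, we get $\tilde g_{s_0}(a)=0$. Let $v$ be parallel to the smallest face of $P$ containing $a$. Maximality gives
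\[
\partial_v\Psi^s_+(a_+)=-v\cdot x=\partial_v\Psi^s_-(a_-).
\]
By Lemma~\ref{lem:psi}(iii) we may pass to the limit in the outer terms, and we obtain $\partial_v\tilde g_{s_0}(a)=0$. This contradicts the regularity of $\tilde g_{s_0}$ and proves \eqref{eq:cerami}. In particular, the zero sets are smooth.

Let $\chi$ be a smooth function supported in $(-\delta,\delta)$ and equal to $1$ near $0$. By \eqref{eq:cerami}, the time-dependent vector field
\[
X=-\chi(\Phi)\,\partial_s\Phi\,\frac{\nabla_x\Phi}{|\nabla_x\Phi|^2}
\]
is smooth and satisfies $|X|=O(1+|x|)$. So its flow exists for $0\le s\le1$. Along a trajectory, $d\Phi/ds=(1-\chi(\Phi))\partial_s\Phi$, which vanishes when $\Phi$ is near $0$. Hence the flow is the required isotopy.
\end{proof}

For $P=\emptyset$ this recovers \cite[Corollary 3.6]{DRT}. In the setting of \eqref{eq:h}, patchworking corresponds to cutting $P$ by a hyperplane.

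\begin{cor}
Let $\cA\subseteq\Z^n$, with $\cA_+$ and $\cA_-$ each affinely independent. If $h_c$ is joined to an affine function by a regular deformation, then the isotopy type of $Z(f_c)$ is patchworked.
\end{cor}

\begin{proof}
Write the affine function as $\gamma=\sum\omega_i\ell_i$. Regularity is an open condition, so we may assume that $\omega$ is generic. By \eqref{eq:h}, $h_{c(t)}/t=\gamma-t^{-1}\sum\ell_i\log|\ell_i|$. Hence $h_{c(t)}$ is joined to $\gamma$ by a regular deformation for large $t$. Apply Theorems~\ref{thm:isotopy} and~\ref{thm:viro}.
\end{proof}

\section{The homotopy types in each codimension}

In this section and the next, $k\ge2$ and $m=k-1$.

\subsection{Signed supports with a prescribed dual hypersurface}

\begin{lemma}\label{lem:realize}
Let $p\colon\R^m\to\R^{N_+}$ and $q\colon\R^m\to\R^{N_-}$ be injective rational affine maps with $\sum p_i=\sum q_j=1$. Suppose that some $p_i$ is a constant in $(0,1)$. Then there is a signed support of codimension $k$ in $\Z^n$, $n=N_++N_--k-1$, with the following properties. The sets $\cA_\pm$ are affinely independent of size $N_\pm$, and $\aff Q_+\cap\aff Q_-$ is identified with $\R^m$ so that $p$ and $q$ are the barycentric coordinates. The affine relations of $\cA$ are spanned by the vectors $\ell(y)=(p(y),-q(y))$.
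\end{lemma}

\begin{proof}
The vectors $\ell(y)$ span a rational $k$-dimensional subspace of $\R^{N_+}\oplus\R^{N_-}$ that meets each summand trivially. The sum of all coordinates vanishes on it. Let the $\alpha_i$ be the images of the standard basis vectors in the quotient. They span the $n$-dimensional affine hyperplane on which this sum is $1$, and they become integral after rescaling. They are distinct because $p(y)$ is never a basis vector. The other properties hold by construction.
\end{proof}

The next proof uses partial fractions in the same way as \cite[Example 4.4]{DRT}.

\begin{prop}\label{prop:universal}
Let $S\subseteq\R^m$ be a rational $m$-simplex. Let $R(y)=\sum_{\nu=1}^rR_\nu(\xi_\nu\cdot y)$, where the $R_\nu$ are univariate polynomials of degree at most $d$. Let $\mathcal G$ be a finite set of affine functions $\gamma$ such that $R+\gamma$ is negative on $\partial S$ and has $0$ as a regular value on $S$. Then for all $N_\pm\ge rd+k+2$ there is a signed support as in Lemma~\ref{lem:realize} such that:
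\begin{itemize}
\item[(i)] $P=S$, and exactly $k$ of the forms $\ell_i$ have a zero on $P$. These are positive multiples of the barycentric coordinates $\beta_0,\dots,\beta_m$ of $S$.
\item[(ii)] For each $\gamma\in\mathcal G$ there is a $c\in\R^\cA_\eps$ for which $Z(f_c)$ is smooth, $U_+(c)$ and $U_-(c)$ are connected, and
\[
U_+(c)\simeq\Sigma^{N_+-k}\{y\in S\mid R(y)+\gamma(y)\ge0\}.
\]
\end{itemize}
\end{prop}

\begin{proof}
By stability we may assume that the $R_\nu$ and $\xi_\nu$ are rational. Fix a compact domain $D$ in the interior of $S$ whose interior contains all the sets $\{R+\gamma\ge0\}\cap S$. We choose rational affine forms $\ell$ so that $H=-\sum\ell\log|\ell|$, up to an affine function, is close to $R$ in $C^0(S)$ and in $C^1(D)$.

For each $\nu$, take distinct large rational numbers $b_1,\dots,b_d$ and write
\[
\frac{-R_\nu''(t)}{\prod_i(1+t/b_i)}=\sum_{i=1}^d\frac{w_i}{t+b_i}.
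\]
Take the non-zero forms among $w_i(t+b_i)$, with $t=\xi_\nu\cdot y$. They have no zero on $S$. As a function of $t$, their contribution to $H$ has second derivative $R_\nu''(t)/\prod_i(1+t/b_i)$. This tends to $R_\nu''$ uniformly on bounded sets as the $b_i$ tend to infinity. So these at most $rd$ forms give the required approximation.

Next add the forms $\eta\beta_j$ and $-\eta(1+\beta_j)$, for $0\le j\le m$ and small $\eta>0$. Their contribution is small in $C^0(S)$ and $C^1(D)$. Call a form positive or negative according to its sign inside $S$. Add non-zero constants until there are $N_+-1$ positive and $N_--1$ negative forms. At least one positive constant is added. Let $s_+$ and $-s_-$ be the sums of the two groups, and add the forms $M-s_+$ and $-(M-s_-)$ for large $M$. Their contribution is affine up to $O(1/M)$ in $C^1(S)$.

After dividing all forms by $M$ we can apply Lemma~\ref{lem:realize}, and (i) holds. By \eqref{eq:h}, the functions $Mh_c$ are exactly the functions $H+(\text{affine})$. So for each $\gamma\in\mathcal G$ we can choose $c$ with $h_c$ regular and $Mh_c$ close to $R+\gamma$. Then $\{h_c>0\}\simeq\{R+\gamma\ge0\}\cap S$. The subspace $V=\R^m$ meets the relative interiors of $Q_+$ and $Q_-$, and $Q_+\cap V=S$. Theorem~\ref{thm:homotopy} and Lemma~\ref{lem:susp} give the formula in (ii). They also show that $U_\pm(c)$ is an $(N_\pm-k)$-fold suspension. It is connected because $N_\pm-k\ge2$.
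\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
\begin{itemize}
\item[(i)] For every signed support of codimension at most $k$ and every $c\in\R^\cA_\eps$, there are a compact domain $Y\subseteq\R^{k-1}$ and $j\ge0$ with $U_+(c)\simeq\Sigma^jY$.
\item[(ii)] For every compact domain $Y\subseteq\R^{k-1}$ and all large $j$, there are an integer signed support of codimension $k$ and a $c$ with $Z(f_c)$ smooth and $U_+(c)\simeq\Sigma^jY$.
\end{itemize}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:homotopy} and Lemma~\ref{lem:susp} with $V=\aff P$. Either $U_+(c)$ is contractible, or it is homotopy equivalent to an iterated suspension of $(V\cap\relint Q_+)\setminus\{h_c\le0\}$. This is a bounded definable open subset of $V$, and $\dim V\le k-1$. Now (i) follows from Lemma~\ref{lem:tame}.

For (ii), take a rational simplex $S$ with $Y$ in its interior, and approximate a defining function of $Y$ in $C^1(S)$ by a polynomial $R$. Every polynomial is a linear combination of powers of linear forms. So Proposition~\ref{prop:universal} applies, with $\mathcal G=\{0\}$.
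\end{proof}

\begin{thm}\label{thm:trop}
\begin{itemize}
\item[(i)] For every signed support of codimension at most $k$ and every $\omega$, there are a compact domain $Y\subseteq\R^{k-2}$ and $j\ge0$ with $U^\omega_+\simeq\Sigma^jY$.
\item[(ii)] For every compact domain $Y\subseteq\R^{k-2}$ and all large $j$, there are an integer signed support of codimension $k$ and a generic $\omega$ with $U^\omega_+\simeq\Sigma^jY$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Delta_\pm$ be the simplex of probability vectors on $\cA_\pm$, and let $\pi$ denote the mean. Apply Lemma~\ref{lem:toland} with $C=\Delta_+$, $\psi(p)=\omega\cdot p$ and $L_-=L^\omega_-$. By linear programming duality,
\begin{equation}\label{eq:trop}
U^\omega_+\simeq\Delta_+\setminus K,\qquad K=\{p\in\Delta_+\mid\pi(p)=\pi(q),\ \omega\cdot p\le\omega\cdot q\text{ for some }q\in\Delta_-\}.
\end{equation}
The vectors $(p,-q)$ here are affine relations of $\cA$ with $\sum p_i=1$. So $K$ is a \emph{convex} polytope of dimension $e\le k-1$.

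By Lemma~\ref{lem:susp}, either $U^\omega_+$ is contractible, or it is an iterated suspension of $B\setminus K$, where $B=\Delta_+\cap\aff K$. Radial projection from a point of $\relint K$ deformation retracts $B\setminus K$ onto $\partial B\setminus K$. If this set is all of $\partial B$, it is $\Sigma^e\emptyset$. Otherwise it is homeomorphic to a bounded open semialgebraic subset of $\R^{e-1}$, and Lemma~\ref{lem:tame} gives (i).

For (ii), choose a rational cube $D\subseteq\R^{k-2}$ and a rational piecewise linear function $\varphi$ on $D$ with $\{\varphi>0\}\simeq Y$. For instance, interpolate a defining function of $Y$ on a fine grid. Write $\varphi=\varphi_--\varphi_+$ with $\varphi_\pm$ rational, convex and piecewise linear. For large $M$ put
\[
B_\pm=\{(y,z)\in D\times\R\mid\varphi_\pm(y)\le z\le M\}\subseteq\R^m.
\]
Pushing points down to the graph of $\varphi_+$ shows that $B_+\setminus B_-\simeq Y$. Take the affine forms defining $B_+$, add positive constants, and normalize the sum to $1$ as in the proof of Proposition~\ref{prop:universal}. Do the same for $B_-$. For every large $N_+$, Lemma~\ref{lem:realize} then gives a signed support with $Q_\pm\cap\R^m=B_\pm$, in which $\R^m$ meets $\relint Q_+$. Choose a generic $\omega$ whose entries on $\cA_+$ are all smaller than its entries on $\cA_-$. Then $\pi$ identifies the pair $(\Delta_+,K)$ with $(Q_+,P)$. By \eqref{eq:trop} and Lemma~\ref{lem:susp}, $U^\omega_+\simeq\Sigma^{N_+-k}(B_+\setminus B_-)$.
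\end{proof}

Both theorems also apply to the negative sides, after reversing all signs. The case $k=2$ of part (ii) below also follows from \cite{BHT}.

\begin{cor}\label{cor:gap}
\begin{itemize}
\item[(i)] Up to iterated suspension, the sides of hypersurfaces of codimension $k$ have the same homotopy types as the sides of patchworked hypersurfaces of codimension $k+1$.
\item[(ii)] Some smooth hypersurface with an integer support of codimension $k$ is not isotopic to $\Trop_\eps(\cA,\omega)$ for any $\omega$ and any signed support of codimension at most $k$.
\item[(iii)] The least codimension in which a smooth hypersurface has torsion in its homology is $5$. For patchworked hypersurfaces it is $6$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is immediate. For (ii), apply Theorem~\ref{thm:class}(ii). Let $Y$ consist of three intervals if $k=2$, and of a ball and a disjoint spherical shell if $k\ge3$. Then $U_+(c)$ is connected. Its reduced homology has rank $2$ if $k=2$, and is non-zero in two degrees that differ by $k-2$ if $k\ge3$. By Theorem~\ref{thm:trop}(i), no component of any $U^\omega_\pm$ has this property. Indeed, for $k=2$ the rank is at most $1$, and for $k\ge3$ a compact domain in $\R^{k-2}$ has no homology above degree $k-3$.

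For (iii), the Mayer--Vietoris sequence gives $H_i(Z(f_c))\cong H_i(U_+(c))\oplus H_i(U_-(c))$ for $i\ge1$. Compact domains in $\R^3$ have torsion-free homology by Alexander duality. On the other hand, $\R^4$ contains a tubular neighborhood of the real projective plane. Now apply the two theorems.
\end{proof}

\section{Signed supports with two patchworked isotopy types}

The signed supports of Proposition~\ref{prop:universal} carry arbitrarily complicated hypersurfaces, but patchworking sees almost none of them.

\begin{prop}\label{prop:two}
A signed support as in Proposition~\ref{prop:universal} has at most two patchworked isotopy types.
\end{prop}

\begin{proof}
Put $\mu(c)=\max_P\gamma_c$. We show that $\mu$ is bounded on $\nabla$. Let $x$ be a singular zero of $f_{c|F}$. The vector with entries $c_ie^{\alpha_i\cdot x}$ for $\alpha_i\in F$, and $0$ elsewhere, is an affine relation of $\cA$. By its signs, it is a positive multiple of $\ell(y)$ for some $y\in P$. The forms $\ell_i$ with $\alpha_i\notin F$ vanish at $y$, so they are linearly independent by Proposition~\ref{prop:universal}(i). But an affine function $\lambda$ that vanishes on $F$ and is positive on $\cA\setminus F$ gives $\sum\lambda(\alpha_i)\ell_i=0$. Hence $F=\Conv(\cA)$, and
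\[
\gamma_c=\sum_i\ell_i\log|\ell_i(y)|.
\]
At the vertex of $P$ where $\beta_j=1$, the right side equals $\kappa_j\log\beta_j(y)+O(1)$. Here $\kappa_j>0$ and the error bound depend only on the support. Since $1/k\le\max_j\beta_j(y)\le1$, we get $|\mu|\le C$ on $\nabla$ for some constant $C$.

Multiplying the positive coefficients by $e^t$ adds $t$ to $\mu$. So $\R^\cA_\eps$ is homeomorphic to $\{\mu=0\}\times\R$, and the sets $\{\mu>C\}$ and $\{\mu<-C\}$ are connected. For generic $\omega$ we have $\mu(c(t))=t\mu(c(1))$ with $\mu(c(1))\ne0$. Thus $c(t)$ lies in one of these two sets for large $t$. Apply Theorem~\ref{thm:viro} and Proposition~\ref{prop:chambers}.
\end{proof}

To produce many isotopy types we use sums of Chebyshev polynomials, as in Chmutov's nodal hypersurfaces.

\begin{lemma}\label{lem:cheb}
For $L\ge1$ there are univariate polynomials $G_i$ of degree $2L+2$ with positive leading coefficients such that $G(u)=\sum_{i=1}^mG_i(u_i)$ satisfies $G>-1$ and has the following property. For $1\le j\le m$ and $1\le b\le L^m$, there is a regular value $t_{j,b}$ of $G$ such that the reduced homology of $X_{j,b}=\{G\le t_{j,b}\}$ vanishes below degree $j-1$ and has rank $b$ in degree $j-1$.
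\end{lemma}

\begin{proof}
Let $T$ be the Chebyshev polynomial of degree $L+1$. The critical points of $T^2$ are non-degenerate: there are $L+1$ minima of value $0$ and $L$ maxima of value $1$. Put $G_i(u)=T(u)^2+\theta_iu$ with small generic $\theta_i$. Then $G$ is a proper Morse function with distinct critical values. Its critical points of index $j$ have values close to $j$, and they are as many as the $j$-cells of the unit cubical subdivision of $[0,L]^m$.

Let $t\in[j-\frac12,j+\frac12]$ be a regular value. Then $\R^m$ arises from $\{G\le t\}$ by attaching cells of dimension at least $j$. So the reduced homology of $\{G\le t\}$ vanishes below degree $j-1$. For $t=j+\frac12$ it also vanishes in degree $j-1$. For $t=j-\frac12$ it is concentrated in degree $j-1$, and by Euler characteristics it has the same rank as for the $(j-1)$-skeleton of the subdivided cube. That rank is at least $L^m$, because the $j$-cells parallel to a fixed coordinate subspace have linearly independent boundaries. Each critical value changes the rank by at most one, so every $b$ occurs.
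\end{proof}

\begin{thm}\label{thm:many}
Let $k\ge2$ and $n\ge40(k-1)$. There is a signed support of codimension $k$ in $\Z^n$ with at most two patchworked isotopy types, for which the smooth hypersurfaces $Z(f_c)$, $c\in\R^\cA_\eps$, have at least
\[
\frac12\Bigl\lfloor\frac{n}{40(k-1)}\Bigr\rfloor^{(k-1)^2}
\]
isotopy types. For $t=n+k+1$ and $k-1=\lfloor(t-2)/81\rfloor$, this number is $2^{\Omega(t^2)}$.
\end{thm}

\begin{proof}
Put $L=\lfloor n/(40m)\rfloor$ and take $G$ from Lemma~\ref{lem:cheb}. Let $S$ be a rational simplex with $[0,1]^m$ in its interior. The points $z_j=e_1+\dots+e_j$, $0\le j\le m$, are affinely independent. For $b\in\{1,\dots,L^m\}^m$, let $\gamma_b$ be the affine function with $\gamma_b(z_0)=-1$ and $\gamma_b(z_j)=t_{j,b_j}$ for $j\ge1$. For small $\zeta>0$ put $u_i=y_i(1-y_i)/\zeta$ and
\[
R(y)=-G(u)-\frac1\zeta\sum_{i=1}^{m-1}(y_i-y_{i+1})^2(1-y_i+y_{i+1})^2 .
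\]

Choose $\varrho$, independent of $\zeta$, such that $G>\max_b\max_S\gamma_b$ outside $(-\varrho,\varrho)^m$. The set of $y$ with $u\in[-\varrho,\varrho]^m$ consists of $2^m$ boxes of size $O(\zeta)$ around the points of $\{0,1\}^m$, and $u$ is a coordinate system on each of them. Away from the interiors of these boxes, $R+\gamma_b<0$ on $S$. The same holds on the box around any point other than $z_0,\dots,z_m$, since there some $y_i-y_{i+1}$ is close to $-1$. On the box around $z_j$, the function $R+\gamma_b$ tends to $\gamma_b(z_j)-G(u)$ as $\zeta\to0$, in $C^1$ with respect to $u$. So for small $\zeta$, the value $0$ is regular and
\[
\{y\in S\mid R+\gamma_b\ge0\}\simeq X_{1,b_1}\sqcup\dots\sqcup X_{m,b_m}.
\]
The Betti number of this space in degree $j-1$ is $b_j$ plus a function of $b_1,\dots,b_{j-1}$. Hence its homology determines $b$.

Apply Proposition~\ref{prop:universal} with $r=2m-1$, $d=4L+4$ and $\mathcal G=\{\gamma_b\}$. As $rd+k+2\le20mL$, we may take $N_+=20mL$ and $N_-=n+k+1-N_+$. We obtain $L^{m^2}$ smooth hypersurfaces whose positive sides have pairwise different homology. Both sides are connected, so the isotopy type determines their homotopy types up to order. This gives at least $\frac12L^{m^2}$ isotopy types. Proposition~\ref{prop:two} completes the proof.
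\end{proof}

\section{Bivariate $5$-nomials}

Let $n=k=2$, and let the columns of $B\in\R^{5\times2}$ be a basis of the affine relations of $\cA$. The signed reduced $A$-discriminant $\Gamma_\eps(A,B)\subseteq\R^2$ is the curve parametrized by $\xi(\lambda)=B^\top\log|B\lambda|$, where $\lambda$ runs over the rays on which $B\lambda$ has signs $\eps$. The following is \cite[Conjecture 5.1]{DRT}. We prove it by reading the discriminant off the function in \eqref{eq:h}.

\begin{thm}\label{thm:conj}
If this parametrization has exactly two critical points, then $\R^2\setminus\Gamma_\eps(A,B)$ has a bounded connected component.
\end{thm}

\begin{proof}
Choose a generic affine line, with coordinate $y$, that meets all these rays and cuts out a bounded interval $I$. On it, write the entries of $B\lambda$ as $\ell_i=w_i(y+b_i)$, and put $H=\sum\ell_i\log|\ell_i|$. View the points of $\R^2$ as affine functions $\sigma y+\tau$ on this line. Since $\sum\ell_i=0$, the point $\xi(y)$ is the tangent line of $H$ at $y$. So the critical points of $\xi$ are the zeros of $H''$ in $I$.

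We have $H''=\sum w_i/(y+b_i)$ with $\sum w_i=\sum w_ib_i=0$. Hence $H''\prod_{i=1}^5(y+b_i)$ is a polynomial of degree at most $2$. Its only roots are the two critical points $y_1<y_2$, and they are simple. So $H''$ changes sign at $y_1$ and $y_2$ and has a pole at each end of $I$. Replacing $H$ by $-H$ only reflects the curve. We may therefore assume that $H'$ increases from $-\infty$ to $H'(y_1)$, decreases to $H'(y_2)$, and then increases to $+\infty$.

For $H'(y_2)<\sigma<H'(y_1)$, the function $H-\sigma y$ has a local maximum between two local minima. Let $\tau_+(\sigma)$ be the value at the maximum, and $\tau_-(\sigma)$ the larger of the values at the minima. Then $\tau_-<\tau_+$. Both functions extend continuously to the closed interval and agree at its ends, where the maximum merges with a minimum. Their graphs lie in $\Gamma_\eps(A,B)$ and enclose a non-empty bounded open set. As $\Gamma_\eps(A,B)$ has measure zero, this set contains a component of the complement.
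\end{proof}

\end{document}
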